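\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{A sharp low-degree barrier for learning\\ sums of halfspaces in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distribution-free learning of a sum of $k$ halfspace indicators with bounded weights, that is, a threshold network with one hidden layer, in a fixed dimension $d$. About $k\log k$ observations suffice statistically, whereas the guarantees for boosting and convex relaxation ask for $k^{2d/(d+1)}$. Fitting such networks is NP-hard, but this leaves open whether an efficient learner with unrestricted output can improve on boosting. We give a negative answer in the low-degree model, with the matching exponent, for every $d\geq2$. For any $\varepsilon>0$ we construct a random noiseless data set of size $k^{2d/(d+1)-\varepsilon}$ or more on which no predictor of degree $k^{\Omega(\varepsilon)}$ does appreciably better than predicting zero. In the plane the gap is $k$ versus $k^{4/3}$. The lower bound also applies to majority votes of halfspaces and to shallow ReLU networks.
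\end{abstract}

\section{Introduction}

Suppose that $(X_1,Y_1),\ldots,(X_n,Y_n)$ are independent copies of a pair $(X,Y)\in\R^d\times[-1,1]$ with
\begin{equation}\label{eq-model}
\E(Y\mid X)=f^*(X),\qquad f^*=\sum_{j=1}^k a_j\one_{H_j},\qquad |a_j|\leq1,
\end{equation}
where $H_1,\ldots,H_k$ are unknown closed halfspaces. Functions of this form are the simplest neural networks, and they are what boosting produces from linear base classifiers. The law of $X$ is arbitrary. We wish to predict the response at a new input, and we do not require the predictor to be a network.

\begin{definition}
Let $\mathcal F_{d,k}$ be the class of functions $f^*$ in \eqref{eq-model}, and let $\mathcal P_{d,k}$ be the corresponding class of laws of $(X,Y)$. The risk of an estimator $\hat f$ is $\E\{\hat f(X)-f^*(X)\}^2$.
\end{definition}

For fixed $d$ the model has $O(k)$ parameters, and least squares has small risk once $n\gg k\log k$. The obstacle is computational. Arora et al.~\cite{abmm} and Khalife and Basu \cite{kb} asked whether shallow networks can be fitted in polynomial time in fixed dimension. Froese and Hertrich \cite{fh} showed that this is NP-hard already for $d=2$, and noted that such a result does not exclude improper learning. Improper learning is indeed possible: convex relaxation runs in polynomial time and succeeds once $n\gg k^{\alpha_d}$, where
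\[
\alpha_d=\frac{2d}{d+1}.
\]
For $d=1$ nothing is lost. For $d\geq2$ the question is which exponent between $1$ and $\alpha_d$ an efficient learner can attain. We show that, in the low-degree model of computation, the barrier is at $\alpha_d$.

The rest of this section defines that model, summarizes the results and reviews earlier work. Section~\ref{sec-main} states the upper bounds, the hard instance and the lower bounds. All proofs are in the appendices.

\medskip\noindent\textbf{Notation.}
The dimension $d\geq2$ and a number $\varepsilon\in(0,1/10)$ are fixed, and $k$ is sufficiently large in terms of both. Positive constants $c,C$ depend only on $d$ and may change between occurrences. Numbered constants do not change. We write $a\asymp b$ if $ca\leq b\leq Ca$, and $a_+=\max\{a,0\}$.

\subsection{Problem setup}

If $\mathrm P=\mathrm{NP}$, least squares over $\mathcal F_{d,k}$ can be computed in polynomial time. An unconditional lower bound therefore has to restrict the algorithm. We use the low-degree framework for estimation of Schramm and Wein \cite{sw}, with degree measured by the number of observations that interact.

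\begin{definition}[Low-degree predictors]
A predictor maps a point $x$ and a finite set $S$ of labelled points to a number $g(x;S)$. It has degree at most $D$ if, for some bounded measurable function $h$,
\[
g(x;S)=\sum_{T\subseteq S,\ |T|\leq D}h(x,T).
\]
\end{definition}

The function $h$ need not be smooth or computable, and it may be tailored to the law of the data. We evaluate a predictor by asking it to recover each label from the remaining data. For a random finite set $\cS\subset\R^d\times\{\pm1\}$, its leave-one-out risk is
\[
\mathcal R(g)=\frac1{\E|\cS|}\,\E\sum_{(x,y)\in\cS}\bigl\{y-g(x;\cS\setminus\{(x,y)\})\bigr\}^2 .
\]
The predictor $g=0$ has $\mathcal R(g)=1$. Corollary~\ref{cor} relates this criterion to learning from independent observations.

\subsection{Summary of our results}

\noindent\textbf{A matching lower bound.}
There is a random data set with at least $k^{\alpha_d-\varepsilon}$ points with high probability, labelled without noise by a member of $\mathcal F_{d,k}$, on which every predictor of degree $k^{\Omega(\varepsilon)}$ has leave-one-out risk $1-o(1)$. This is Theorem~\ref{thm-main}. The exponents for $d=2,3,4$ are $4/3$, $3/2$ and $8/5$.

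\medskip\noindent\textbf{Failure of weak estimation.}
On the same data, such predictors cannot explain even a small constant fraction of the variance of the hidden network at a fresh point. This is Theorem~\ref{thm-weak}.

\medskip\noindent\textbf{Scope.}
Both theorems are unconditional statements about low-degree predictors. Their extension to all polynomial-time algorithms is a conjecture, and we do not derive it from a standard hardness assumption.

\subsection{Related and relevant literature}

The exponent $\alpha_d$ is known from the theory of boosting. Alon et al.~\cite{aghm} used discrepancy to show that votes of halfspaces with margin $\gamma$ shatter sets of size of order $\gamma^{-\alpha_d}$ and no more. Da Cunha, Larsen and Zou \cite{clz} showed that boosting attains the corresponding sample complexity. The lower bounds in these works are information-theoretic and allow any number of voters. They do not apply to $\mathcal F_{d,k}$, whose statistical complexity is nearly linear in $k$.

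Cryptographic hardness results for improper learning of one-hidden-layer networks use a growing dimension \cite{ks,dv}. Polynomial gaps between statistical and efficient sample complexity are known for classes built for the purpose \cite{dgr,bkst}, and for agnostic learning of halfspaces over sparse vectors \cite{dls}.

The closest lower bounds are those of Kelner et al.~\cite{kkmr} and Buhai, Ding and Tiegel \cite{bdt}. They give low-degree evidence that improper $k$-sparse regression with a high-dimensional Gaussian design needs about $k^2$ observations. Their instances come from negatively spiked sparse PCA \cite{bb}: the design is chosen so that a hidden sparse combination of features nearly vanishes. We use the same principle. Appendix~\ref{sec-compare} explains what changes in fixed dimension, where we know of no earlier superlinear lower bound for improper learning of \eqref{eq-model}.

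\section{Sample complexity of learning sums of halfspaces}\label{sec-main}

\subsection{Upper bounds: exhaustive search and convex relaxation}

Let $\mathcal C_{d,k}\supset\mathcal F_{d,k}$ consist of all finite sums $\sum_ja_j\one_{H_j}$ with $\sum_j|a_j|\leq k$. For a class $\mathcal G$, minimize $\sum_i\{Y_i-g(X_i)\}^2$ over $g\in\mathcal G$ subject to $\max_i|g(X_i)|\leq1$. Let $\hat f_{\mathcal G}$ be a minimizer, clipped to $[-1,1]$. The following bounds are standard and are included as a benchmark.

\begin{proposition}\label{prop-upper}
Uniformly over $\mathcal P_{d,k}$, the risk of $\hat f_{\mathcal F_{d,k}}$ is at most $C\sqrt{k\log k/n}$, and the risk of $\hat f_{\mathcal C_{d,k}}$ is at most $C\sqrt{k^{\alpha_d}/n}$. The second estimator is computable in polynomial time.
\end{proposition}

\subsection{A hard instance: sampling where a random network cancels}\label{sec-instance}

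The network is a sum of thin random slabs, and we observe it only at points where the slabs cancel almost exactly.

\medskip\noindent\textbf{Parameters.}
Let $c_0=2^{-d-2}/(\sqrt d+1)$. Define the slab width $w$ and the overlap $m$ by
\begin{equation}\label{eq-wm}
m^2=w^{-(d-1)},\qquad m/w=c_0k .
\end{equation}
Then $m\asymp k^{(d-1)/(d+1)}$ and $w^{-d}\asymp k^{\alpha_d}$. With $C_0\geq1$ the constant in Lemma~\ref{lem-slab}, set
\[
\kappa=\frac{\varepsilon}{20(d+1)},\qquad \tau=\lfloor k^\kappa\rfloor+1,\qquad \delta=C_0\tau^{10}w,\qquad \eta=\tau^{-10}.
\]

\noindent\textbf{The network.}
For $0\leq j<2^d$, let $\varphi$ equal $+1$ or $-1$ on $[j2^{-d},(j+1)2^{-d})$ according as the binary digit sum of $j$ is even or odd. Let $\varphi=0$ outside $[0,1)$. A slab is a triple $\omega=(\theta,b,s)\in\mathbb S^{d-1}\times\R\times\{\pm1\}$, and it carries the function
\[
\psi_\omega(x)=s\,\varphi\bigl((\langle\theta,x\rangle-b)/w\bigr).
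\]
Let $\nu=(m/w)\,d\theta\,db\,ds$, where $d\theta$ and $ds$ are uniform probability measures and $db$ is Lebesgue measure. Let $\Pi$ be a Poisson process with intensity $\nu$, and put
\[
f=\sum_{\omega\in\Pi}\psi_\omega .
\]
We write $\PP_0,\E_0$ for this Poisson law. Each $f(x)$ is a difference of two independent Poisson variables with mean $m/2$. Hence $p=\PP_0\{f(x)=1\}=\PP_0\{f(x)=-1\}\asymp m^{-1/2}$.

\medskip\noindent\textbf{The data.}
Fix cubes $Q_1,\ldots,Q_J\subset[0,1]^d$ of side $2^{-d-1}w$, at mutual distance at least $\delta$, with $J\asymp\delta^{-d}$. We call them cells. Let $\sigma$ be the measure that spreads mass $\eta$ uniformly on each $\mathcal Z_j=Q_j\times\{\pm1\}$. Its total mass is
\[
n_0=\eta J\asymp k^{\alpha_d-\varepsilon/2}.
\]
For $z=(x,y)$ put $L(z)=\one\{f(x)=y\}/p$, and let $\Lambda_j$ be the average of $L$ over $\mathcal Z_j$. Let $\mathcal E$ be the event that $\max_j\Lambda_j\leq\tau^2$ and that at most $2^{-d-1}k$ slabs meet $[0,1]^d$. It has overwhelming probability by Lemma~\ref{lem-good}.

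Draw $\Pi$ conditionally on $\mathcal E$. Given $\Pi$, treat the cells independently. Cell $j$ contributes one labelled point with sub-probability law $L\,d\sigma$ on $\mathcal Z_j$, and contributes nothing with the remaining probability $1-\eta\Lambda_j$. Let $\cS$ be the resulting set. From now on $\E$ refers to this joint law, and $\cS^x$ denotes the part of $\cS$ outside the cell containing $x$.

\subsection{Optimality: lower bounds for low-degree predictors}

\begin{theorem}\label{thm-main}
The random set $\cS$ has the following properties:
\begin{itemize}
\item realizability: almost surely, some $f^*\in\mathcal F_{d,k}$ with weights in $\{0,\pm1\}$ satisfies $f^*(x)=y$ for all $(x,y)\in\cS$;
\item size: $|\cS|/n_0\to1$ in $L^2$ as $k\to\infty$, where $n_0\asymp k^{\alpha_d-\varepsilon/2}$; and
\item unpredictability: every predictor $g$ of degree at most $k^\kappa$ satisfies
\begin{equation}\label{eq-main}
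\mathcal R(g)\geq1-k^{-1/2}.
\end{equation}
\end{itemize}
\end{theorem}

A heuristic count explains the exponent. A slab contains about $nw$ of the $n$ observations and biases each label by about $1/m$, so it goes unnoticed when $nw\ll m^2$. Keeping the observations further apart than $w$ requires $n\ll w^{-d}$. Under $m\asymp kw$, the two constraints meet at \eqref{eq-wm}.

The same data are hard for two other classes. Since $2a_j\one_{H_j}=a_j(2\one_{H_j}-1)+a_j$, the labels are an unweighted majority vote of at most $2k$ linear classifiers. On a finite set, a halfspace indicator is a difference of two ReLU units, so the labels are also computed by a one-hidden-layer ReLU network of width $2k$.

Predicting a label asks for $f$ to within a constant, although $f$ is typically of size $\sqrt m$. The next result shows that this demand for precision is not the cause of failure.

\begin{theorem}\label{thm-weak}
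Let $X$ be uniform on $\bigcup_jQ_j$ and independent of $(\Pi,\cS)$. Then $\E f(X)^2=(1+o(1))m$, and every predictor $g$ of degree at most $k^\kappa$ satisfies
\[
\E\{f(X)-g(X;\cS^X)\}^2\geq\E f(X)^2-C.
\]
\end{theorem}

Finally, any learner that improves on the exponent $\alpha_d$ must beat all these predictors on $\cS$.

\begin{corollary}\label{cor}
Suppose that a learner uses $n\leq k^{\alpha_d-\varepsilon}$ independent observations and has risk at most $r$ throughout $\mathcal P_{d,k}$. Then one call to it gives a randomized predictor with $\mathcal R\leq r+o(1)$.
\end{corollary}

By Proposition~\ref{prop-upper}, exhaustive search therefore achieves $\mathcal R=o(1)$, so the instance is statistically easy. If no polynomial-time algorithm achieves $\mathcal R\leq3/4$ on it, as \eqref{eq-main} suggests, then the sample complexity of polynomial-time learning to risk $1/2$ is $k^{2d/(d+1)+o(1)}$.

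\section{Conclusions}

In every fixed dimension $d\geq2$, low-degree predictors can fail on sums of $k$ halfspaces at nearly all sample sizes below the one at which convex relaxation succeeds. In this sense, knowing that the network has few units is worth no more than knowing that its weights have small $\ell_1$ norm.

Two questions remain. One is to base the bound on a standard hardness assumption, since low-degree predictions do have exceptions \cite{zswb}. The other is to find the right exponent for networks with unbounded weights, to which our lower bound applies but the convex upper bound does not.

\appendix

\section{Comparisons with some existing results}\label{sec-compare}

In \cite{kkmr,bdt}, each observation contains fresh Gaussian randomness for every feature. Here all features are determined by $d$ coordinates, so they are strongly dependent, and we must control geometric correlations of every order up to $k^\kappa$. Those papers also pass through a detection problem, whereas we bound the prediction error directly.

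We do so with a dual certificate, a strategy due to Sohn and Wein \cite{sohn}. Our certificate is built from the M\"obius transform of posterior means given a few observations. A standard linked-cluster argument expresses that transform as a sum over connected diagrams. The main estimate is Lemma~\ref{lem-diagram}, which bounds each diagram. Orienting a diagram from a source to a sink is an idea used by Mingo and Speicher \cite{ms} for graph sums of matrices. Our sharp exponent comes from taking the better of the two opposite orientations. The oscillating profile $\varphi$ plays the role of finite differencing in discrepancy theory \cite{cms} and of admissibility for ridgelets \cite{candes}.

\section{Additional definitions}

Put
\begin{equation}\label{eq-M}
M=m\tau^{-5},\qquad\beta=\tau/\sqrt m,\qquad\text{so that}\qquad M\geq1,\quad \beta^2M=\tau^{-3},\quad \eta w^{1-d}=M^2 .
\end{equation}
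A quantity is \emph{negligible} if it is $O(\exp(-c\tau^2))$. It remains so after multiplication by $k^{C\tau}$.

For a set $T$ of labelled points in distinct cells, let $L_T=\prod_{z\in T}L(z)$ and $\rho(T)=\E L_T$. Integrals against powers of $\sigma$ always run over tuples in distinct cells. For $x$ in a cell not used by $T$, write $\rho_\pm=\rho(T\cup\{(x,\pm1)\})$ and define
\begin{equation}\label{eq-r}
r(x,T)=\frac{\rho_+-\rho_-}{\rho_++\rho_-},\qquad
\Delta(x,T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}r(x,T').
\end{equation}
By M\"obius inversion, $\sum_{T'\subseteq T}\Delta(x,T')=r(x,T)$.

\begin{definition}[Diagrams]
An edge on a finite vertex set $V$ is a vector $e\in\{0,1,2\}^V$ with at least two nonzero entries and an even sum. A diagram $G$ is a finite sequence of edges. The degree of vertex $i$ is $g_i=\sum_{e\in G}e_i$. We put $|G|=\sum_ig_i$, and let $\ell(G)$ be the number of vertices of odd degree, which is even.

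The incidence graph of $G$ has a node for each vertex and for each edge of the sequence. It has a link of weight $e_i$ between $i$ and $e$ whenever $e_i>0$. The diagram is connected if this graph is connected.
\end{definition}

On at most $\tau$ vertices there are at most $(2\tau)^g$ diagrams with $|G|=g$. To see this, list the vertices of successive edges with multiplicity and mark where each edge ends. Given points $(x_i)_{i\in V}$ in $\R^d$, set
\[
\mu_e=\int\prod_{i:\,e_i>0}\psi_\omega(x_i)^{e_i}\,d\nu(\omega),\qquad \mu_G=\prod_{e\in G}\mu_e .
\]
A configuration of points is \emph{admissible} if all pairwise distances lie in $[\delta,\sqrt d]$. For connected $G$, let $R(G)$ be the Lebesgue integral of $\mu_G^2$ over admissible configurations with one point held fixed. Since $\nu$ is translation invariant, $R(G)$ depends neither on which point is fixed nor on its position. A single vertex with no edges has $R(G)=1$.

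\section{Proofs of main results}

\subsection{Upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
The function $f^*$ is feasible, and clipping is a contraction. The basic inequality, symmetrization and Dudley's entropy bound therefore bound the risk by
\begin{equation}\label{eq-dudley}
\frac C{\sqrt n}\sup_Q\int_0^1\sqrt{1+\log N(u,\mathcal G,L^2(Q))}\,du,
\end{equation}
where $N$ is the covering number and $Q$ ranges over empirical measures.

Halfspaces cut $O(n^d)$ subsets from $n$ points. By Haussler's packing lemma \cite[Section~5.3]{matousek}, their indicators have covering numbers at most $Cu^{-2d}$. This gives $\log N(u,\mathcal F_{d,k},L^2(Q))\leq Ck\log(2k/u)$.

If a class bounded by one has covering numbers $O(u^{-V})$, its convex hull has entropy $O(u^{-2V/(V+2)})$ \cite[Theorem~2.6.9]{vw}. Taking $V=2d$ gives $\log N(u,\mathcal C_{d,k},L^2(Q))\leq C(k/u)^{\alpha_d}$. Since $\alpha_d<2$, both risk bounds follow from \eqref{eq-dudley}. After listing the $O(n^d)$ subsets, the second estimator is a convex quadratic program of polynomial size.
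\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\textbf{Step 1: realizability and size.}
Each $\psi_\omega$ is a sum of $2^{d+1}$ halfspace indicators with weights $\pm1$. On $\mathcal E$, the function $f$ thus agrees on $[0,1]^d$ with a member of $\mathcal F_{d,k}$, and it fits $\cS$ by the definition of $L$. Lemma~\ref{lem-expansion}(a) gives
\[
\E|\cS|=\int\rho\,d\sigma=n_0\{1+O(1/\tau)\},\qquad
\E|\cS|(|\cS|-1)=\int\rho\,d\sigma^2\leq n_0^2\{1+O(1/\tau)\}.
\]
Hence $|\cS|/n_0\to1$ in $L^2$.

\medskip\noindent\textbf{Step 2: the certificate.}
Define a random signed measure $\zeta_j$ on $\mathcal Z_j$. If cell $j$ contributes the point $z$, it is the unit mass at $z$. If the cell is empty, it is $-L\,d\sigma/(1-\eta\Lambda_j)$. Given $\Pi$, these measures are independent. For bounded functions $\phi,h$ on $\mathcal Z_j$,
\begin{equation}\label{eq-zeta}
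\begin{gathered}
\E\{\zeta_j(\phi)\mid\Pi\}=0,\qquad
\E\Bigl\{\zeta_j(\phi)\sum_{z\in\cS\cap\mathcal Z_j}h(z)\Bigm|\Pi\Bigr\}=\int\phi hL\,d\sigma,\\
\E\{\zeta_j(\phi)^2\mid\Pi\}=\int\phi^2L\,d\sigma+\frac{(\int\phi L\,d\sigma)^2}{1-\eta\Lambda_j}\leq2\int\phi^2L\,d\sigma .
\end{gathered}
\end{equation}
The inequality uses Cauchy--Schwarz and $\eta\Lambda_j\leq1/2$. Set
\[
\Psi(x)=\sum_I\int\Delta(x,T)\,d\Bigl(\bigotimes_{j\in I}\zeta_j\Bigr)(T),
\]
where $I$ ranges over sets of fewer than $\tau$ cells, none containing $x$.

\medskip\noindent\textbf{Step 3: orthogonality.}
We claim that every predictor $g$ of degree less than $\tau$ satisfies
\begin{equation}\label{eq-orth}
\E\sum_{(x,y)\in\cS}\{y-\Psi(x)\}\,g(x;\cS^x)=0 .
\end{equation}
By linearity, fix a set $I'$ of fewer than $\tau$ cells not containing $x$. We may assume that $g=h(x,T)$ when all cells of $I'$ are occupied, with contents $T$, and that $g=0$ otherwise. By \eqref{eq-zeta}, only the terms of $\Psi$ with $I\subseteq I'$ contribute to $\E\{\Psi(x)g\mid\Pi\}$. M\"obius inversion then gives
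\[
\E(g\mid\Pi)=\int h(x,T)L_T,\qquad \E\{\Psi(x)g\mid\Pi\}=\int r(x,T)h(x,T)L_T,
\]
with both integrals taken against the product of $\sigma$ over the cells of $I'$. The cell of $x$ is conditionally independent of the others. The left side of \eqref{eq-orth} is therefore the integral of
\[
\{y-r(x,T)\}\,h(x,T)\,\rho(T\cup\{(x,y)\}).
\]
By \eqref{eq-r}, this expression sums to zero over $y=\pm1$, which proves the claim. Expanding the square and using $g^2-2\Psi g\geq-\Psi^2$, we obtain
\begin{equation}\label{eq-dual}
\mathcal R(g)\geq1-\frac1{\E|\cS|}\,\E\sum_{(x,y)\in\cS}\Psi(x)^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: the norm of the certificate.}
Given $\Pi$, terms of $\Psi$ with different $I$ are orthogonal. Apply the last bound in \eqref{eq-zeta} one cell at a time, and use $\rho\leq2$ from Lemma~\ref{lem-expansion}(a). This yields
\begin{equation}\label{eq-norm}
\E\sum_{(x,y)\in\cS}\Psi(x)^2\leq2\sum_{t<\tau}\frac{2^t}{t!}\int\Delta^2\,d\sigma^{t+1}.
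\end{equation}

By Lemma~\ref{lem-expansion}(b), up to a negligible error, $\Delta$ is the sum of $B(G)\mu_G$ over connected diagrams on $\{0,\ldots,t\}$. The spatial marginal of $\sigma$ has Lebesgue density at most $C\eta w^{-d}$. Lemma~\ref{lem-diagram} and \eqref{eq-M} give
\[
\int\mu_G^2\,d\sigma^{t+1}\leq n_0(C\eta w^{-d})^tR(G)\leq n_0C^tM^{|G|+(\ell(G)-2)_+}.
\]
Combining this with \eqref{eq-B}, $t\leq|G|$ and $\beta^2M=\tau^{-3}$,
\[
\int|B(G)\mu_G|^2\,d\sigma^{t+1}\leq n_0\beta^4(C\tau^{-3})^{|G|}.
\]
For large $k$ we have $\sum_{g\geq2}(2\tau)^g(C\tau^{-3})^{g/2}\leq1$. The triangle inequality in $L^2(\sigma^{t+1})$ thus gives
\begin{equation}\label{eq-Delta}
\int\Delta^2\,d\sigma^{t+1}\leq Cn_0\beta^4 .
\end{equation}
By \eqref{eq-dual} and \eqref{eq-norm}, $\mathcal R(g)\geq1-C\beta^4$. Finally, $\beta^4=\tau^4/m^2\leq Ck^{4\kappa-2/3}=o(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}]
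The first claim follows from $\E_0f(x)^2=m$, $\E_0f(x)^4\leq Cm^2$ and Lemma~\ref{lem-good}. For the second, put
\[
\tilde r(x,T)=\E\{f(x)L_T\}/\rho(T).
\]
Define $\tilde\Delta$ and $\tilde\Psi$ from $\tilde r$ as $\Delta$ and $\Psi$ were defined from $r$. For $g$ as in Step~3 above,
\[
\E\{\tilde\Psi(x)g\}=\int\tilde r(x,T)h(x,T)\rho(T)=\E\{f(x)g\}.
\]
Hence $\E\{f(X)-g\}^2\geq\E f(X)^2-\E\tilde\Psi(X)^2$ for every predictor of degree less than $\tau$. As in \eqref{eq-norm},
\[
\E\tilde\Psi(X)^2\leq\frac2{n_0}\sum_{t<\tau}\frac{2^t}{t!}\int\tilde\Delta^2\,d\sigma^{t+1}.
\]
By Lemma~\ref{lem-expansion}(c), the proof of \eqref{eq-Delta} applies without the factor $\beta^4$. Each integral is therefore at most $Cn_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Run the learner on $n$ independent uniform draws from the given set, and clip its output to $[-1,1]$. Predict zero if the set is empty.

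Condition on $\cS$ with $|\cS|\geq2$. The uniform law on $\cS$ belongs to $\mathcal P_{d,k}$. A sample of size $n$ from it misses a given point $z$ with probability at least $1-n/|\cS|$, and is then a uniform sample from $\cS\setminus\{z\}$. Losses are at most $4$, so the expected sum of the leave-one-out losses is at most $r|\cS|+4n$. The same bound is trivial when $|\cS|\leq1$. Thus $\mathcal R\leq r+4n/\E|\cS|=r+o(1)$.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem-slab}
There are constants $C_0,C_1\geq1$ such that the following hold.
\begin{itemize}
\item[(a)] $\nu\{\psi_\omega(x)\neq0\}=m$, and $\nu\{\psi_\omega(x)\psi_\omega(x')\neq0\}\leq C_0mw/\|x-x'\|$. The latter is at most $M^2/m\leq M$ when $\|x-x'\|\geq\delta$.
\item[(b)] A slab meets any ball of radius $\sqrt d$ in volume at most $C_1w$.
\item[(c)] Let $h$ be a bounded function of $\omega$ with values in a separable Hilbert space, supported on a set of finite measure. Then
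\[
\int_{\R^d}\Bigl\|\int h(\omega)\psi_\omega(x)\,d\nu\Bigr\|^2dx\leq\frac{C_1w}m\int\|h\|^2\,d\nu .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For each $\theta$, the offsets $b$ for which the slab contains $x$ form an interval of length $w$. The slab can also contain $x'$ only if $|\langle\theta,x-x'\rangle|\leq w$, which has probability at most $C_0w/\|x-x'\|$. This proves (a), and (b) is immediate.

For (c), the definition of $\varphi$ gives
\[
|\hat\varphi(\lambda)|\leq2^{-d}\prod_{j=1}^d|1-\exp(-\ii\lambda2^{-j})|\leq\min\{1,|\lambda|^d\}.
\]
In particular $|\hat\varphi(\lambda)|^2\leq|\lambda|^{d-1}$. For a smooth compactly supported $F$, Plancherel's identity in $b$ and polar coordinates give
\[
\int\langle F,\psi_\omega\rangle^2d\nu=\frac{mw}{2\pi}\iint|\hat F(\lambda\theta)|^2|\hat\varphi(w\lambda)|^2\,d\lambda\,d\theta\leq Cmw^d\|F\|_2^2 .
\]
By \eqref{eq-wm}, $mw^d=w/m$. Duality proves (c) for scalar $h$. The general case follows by summing over an orthonormal basis.
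\end{proof}

\begin{lemma}\label{lem-good}
The probability $\PP_0(\mathcal E^c)$ is negligible.
\end{lemma}

\begin{proof}
The number of slabs meeting the unit cube is Poisson with mean at most $(\sqrt d+1)m/w=2^{-d-2}k$. It exceeds twice this value with probability at most $\exp(-ck)$. It remains to prove
\begin{equation}\label{eq-local}
\E_0\Lambda_j^N\leq C^NN!\qquad(N\geq1).
\end{equation}
This implies $\PP_0(\Lambda_j>\tau^2)\leq2\exp(-c\tau^2)$, and a union bound over the cells finishes the proof.

By Jensen's inequality, it suffices to prove \eqref{eq-local} for the average of $L$ over one segment of $Q_j$ parallel to the first axis. Take points $x_1,\ldots,x_N$ on the segment, at positions $u_1<\cdots<u_N$. The segment has length $2^{-d-1}w$, so each $\psi_\omega$ jumps at most once along it. The sets
\[
\Omega_i=\{\omega:\psi_\omega(x_i)\neq\psi_\omega(x_{i-1})\},\qquad i\geq2,
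\]
are therefore disjoint, and the increments $f(x_i)-f(x_{i-1})$ are independent. Within $\Omega_i$, the slabs that make a jump of size one have measure at least $cm(u_i-u_{i-1})/w$. The set $\Omega_1$ of slabs that are constant and nonzero on the segment is disjoint from the others and has measure at least $m/2$.

A difference of two independent Poisson variables with mean $\lambda/2$ takes each value with probability at most $C\lambda^{-1/2}$. Apply this to the contribution of $\Omega_1$, conditionally on all other slabs, and then to each increment. Since $p\asymp m^{-1/2}$, for any labels $y_i$ we get
\[
\E_0\prod_{i=1}^NL(x_i,y_i)\leq C^N\prod_{i=2}^N\Bigl(\frac w{u_i-u_{i-1}}\Bigr)^{1/2}.
\]
Averaging over the positions, which have $N!$ possible orders, gives \eqref{eq-local}.
\end{proof}

\begin{lemma}\label{lem-expansion}
Let $0\leq t<\tau$, let $z_i=(x_i,y_i)$, $0\leq i\leq t$, lie in distinct cells, and let $T=\{z_1,\ldots,z_t\}$.
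\begin{itemize}
\item[(a)] $\rho(T\cup\{z_0\})=1+O(1/\tau)$.
\item[(b)] Up to a negligible error, $\Delta(x_0,T)=\sum_GB(G)\mu_G$. The sum is over nonempty connected diagrams on $\{0,\ldots,t\}$. The coefficients depend only on $G$ and the labels, and
\begin{equation}\label{eq-B}
|B(G)|\leq2^{|G|}\beta^{|G|+(\ell(G)-2)_++2}.
\end{equation}
\item[(c)] The same holds for $\tilde\Delta(x_0,T)$, with the right side of \eqref{eq-B} divided by $\beta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Fourier inversion.}
We have $0\leq\prod_iL(z_i)\leq p^{-\tau}$. By Lemma~\ref{lem-good}, replacing $\E$ by $\E_0$ makes a negligible error. Moreover,
\[
\E_0\prod_iL(z_i)=(2\pi p)^{-t-1}\int_{[-\pi,\pi]^{t+1}}\exp\Bigl(-\ii\sum_i\xi_iy_i\Bigr)\Phi(\xi)\,d\xi,
\]
where $\Phi$ is the characteristic function of $(f(x_i))_i$. Put $q_0=1$, $q_1(\xi)=\ii\sin\xi$ and $q_2(\xi)=\cos\xi-1$. Then $\exp(\ii\xi\psi)=1+q_1(\xi)\psi+q_2(\xi)\psi^2$ for $\psi\in\{0,\pm1\}$. The exponential formula for Poisson processes gives
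\begin{equation}\label{eq-Phi}
\Phi(\xi)=\exp\Bigl\{m\sum_i(\cos\xi_i-1)+\sum_e\mu_e\prod_iq_{e_i}(\xi_i)\Bigr\}.
\end{equation}
Here $e$ ranges over edges, because terms with an odd sum vanish by the symmetry of $s$.

By Lemma~\ref{lem-slab}(a), the slabs containing $x_i$ and none of the other points have measure at least $m/2$. Keeping only their contribution to the real part of $\log\Phi$,
\[
|\Phi(\xi)|\leq\exp\Bigl\{-\frac m2\sum_i(1-\cos\xi_i)\Bigr\}.
\]
The region where some $|\xi_i|$ exceeds $\beta/2$ therefore contributes negligibly.

Let $\gamma$ be the measure on $[-\beta/2,\beta/2]$ with density proportional to $\exp\{m(\cos\xi-1)\}$, normalized by $\int\cos\xi\,d\gamma=1$. Its normalizing constant is $2\pi p$ up to a negligible relative error. Up to a negligible error, $\rho(T\cup\{z_0\})$ thus equals
\begin{equation}\label{eq-Z}
Z=\int\exp\Bigl\{\sum_e\mu_e\prod_iq_{e_i}(\xi_i)\Bigr\}\prod_i\exp(-\ii\xi_iy_i)\,d\gamma(\xi_i).
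\end{equation}

\noindent\textbf{Step 2: expansion in diagrams.}
Expanding the first exponential gives $Z=\sum_GA(G)\mu_G$. If $G$ has $N$ edges, then $N!\,A(G)$ is the product over $i$ of the vertex factors
\[
\int\prod_{e\in G}q_{e_i}(\xi)\exp(-\ii\xi y_i)\,d\gamma(\xi).
\]
This factor is $1$ if $g_i=0$. If $g_i$ is even, only the cosine part of the exponential contributes. The factor is then independent of $y_i$ and at most $\beta^{g_i}$ in modulus. If $g_i$ is odd, only the sine part contributes. The factor is then odd in $y_i$ and at most $\beta^{g_i+1}$ in modulus. Hence
\begin{equation}\label{eq-A}
|A(G)|\leq\beta^{|G|+\ell(G)}.
\end{equation}
Lemma~\ref{lem-slab}(a) gives $|\mu_G|\leq M^{|G|/2}$, so
\begin{equation}\label{eq-abs}
\sum_{G\neq\emptyset}|A(G)\mu_G|\leq\sum_{g\geq2}\bigl(2\tau\beta\sqrt M\bigr)^g=O(1/\tau).
\end{equation}
This proves (a).

\medskip\noindent\textbf{Step 3: the ratio.}
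Take $y_0=1$. Let $Z_{\rm odd}$ and $Z_{\rm even}$ be the sums of $A(G)\mu_G$ over nonempty diagrams with $g_0$ odd and even, respectively. Up to a negligible error,
\begin{equation}\label{eq-ratio}
r(x_0,T)=\frac{Z_{\rm odd}}{1+Z_{\rm even}}=Z_{\rm odd}\sum_{N\geq0}(-Z_{\rm even})^N=\sum_GB(G)\mu_G .
\end{equation}
The last equality defines $B$ by concatenating diagrams, and the series converges absolutely by \eqref{eq-abs}.

A diagram $G$ can be cut into consecutive nonempty pieces in at most $2^{|G|}$ ways. The values of $\ell$ on the pieces add up to at least $\ell(G)$. They also add up to at least $2$, because vertex $0$ has odd degree in the first piece. Thus \eqref{eq-A} implies \eqref{eq-B}.

We may discard all diagrams containing an edge that is not connected to vertex $0$. To see this, regard the $\mu_e$ as independent variables near zero. Take a vertex set $W\ni0$, and set $\mu_e=0$ for every edge meeting both $W$ and its complement. Then \eqref{eq-Z} factorizes, and the factor belonging to the complement cancels in \eqref{eq-ratio}. Every monomial with no crossing edge and some edge in the complement therefore has total coefficient zero.

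For $T'\subseteq T$, the expansion of $r(x_0,T')$ consists of the diagrams whose edges use only $0$ and the vertices of $T'$, with the same coefficients. The alternating sum in \eqref{eq-r} retains exactly the diagrams that use every vertex of $T$. This proves (b).

\medskip\noindent\textbf{Step 4: the variant (c).}
The Fourier formula for $\E_0\{f(x_0)L_T\}$ has $-\ii\,\partial\Phi/\partial\xi_0$ at $\xi_0=0$ in place of the integral over $\xi_0$. This derivative is at most $m|\Phi|$ in modulus, so the truncation error remains negligible. So does the error from conditioning on $\mathcal E$, by Cauchy--Schwarz.

By \eqref{eq-Phi}, the factor of vertex $0$ becomes $\one\{g_0=1\}$ in the numerator of $\tilde r$ and $\one\{g_0=0\}$ in its denominator. In Step~2, the factor with $g_0=1$ was bounded by $\beta^2$, and it now equals $1$. All other factors are unchanged, and Step~3 applies as before.
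\end{proof}

The last lemma uses the $st$-numbering theorem \cite{lec}. It states that, for any link of a $2$-connected graph, the nodes can be ordered so that the two ends of the link come first and last, and every other node has both an earlier and a later neighbour.

\begin{lemma}\label{lem-diagram}
Every connected diagram $G$ with $v$ vertices satisfies
\[
R(G)\leq(C_1w)^{v-1}M^{|G|-2(v-1)+(\ell(G)-2)_+}.
\]
\end{lemma}

\begin{proof}
We use induction on $v$. The case $v=1$ is trivial. Otherwise choose distinct vertices $i_-,i_+$, both of odd degree if $\ell(G)\geq2$. Add an auxiliary link between them to the incidence graph, and call the $2$-connected block containing this link the \emph{core}. Each connected component of the remaining nodes is adjacent to exactly one node of the core. We call these components \emph{branches}.

Let $v_0$ be the number of core vertices, and let $g^{\rm core}$ be the total weight of the original links in the core. For a branch, let $v'$ be its number of vertices, $g'$ the total weight of links touching it, and $\ell'$ the number of its vertices that have odd degree in $G$. We show that the core and each branch contribute at most
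\begin{equation}\label{eq-parts}
(C_1w)^{v_0-1}M^{g^{\rm core}-2(v_0-1)}\qquad\text{and}\qquad(C_1w)^{v'}M^{g'-2v'+\ell'},
\end{equation}
respectively. The choice of $i_\pm$ gives $\sum\ell'\leq(\ell(G)-2)_+$, so multiplying these bounds proves the lemma.

We hold fixed either $x_{i_-}$ or $x_{i_+}$, to be decided in Step~4. All points then lie in the ball $\mathcal B$ of radius $\sqrt d$ around it. We keep this constraint, as well as admissibility within the core and within each diagram $H$ below, and drop all other constraints.

\medskip\noindent\textbf{Step 1: branches attached to a vertex.}
Together with that vertex, the branch is a connected diagram $H$ on $v'+1<v$ vertices. It has $|H|=g'$ and $\ell(H)\leq\ell'+1$. Integrating over the points of the branch gives $R(H)$, which satisfies the second bound in \eqref{eq-parts} by induction.

\medskip\noindent\textbf{Step 2: branches attached to an edge.}
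Such a branch is itself a connected diagram $H$, possibly a single vertex. Fix a core edge $e$. Let $U_e(\omega)$ be the following function of the points in all branches attached to $e$:
\[
\prod_H\Bigl\{\mu_H\prod_{i\in H:\,e_i>0}\psi_\omega(x_i)^{e_i}\Bigr\}.
\]
View it as an element of $L^2$ of the allowed configurations, with $U_e=1$ if there are no such branches. Integrating $\mu_e^2\prod_H\mu_H^2$ over these points gives
\begin{equation}\label{eq-Fe}
\Bigl\|\int U_e(\omega)\prod_{i\in\text{core}:\,e_i>0}\psi_\omega(x_i)^{e_i}\,d\nu\Bigr\|^2 .
\end{equation}
In each branch, some point must lie in the slab $\omega$. Lemma~\ref{lem-slab}(b) therefore gives
\[
\|U_e(\omega)\|^2\leq\prod_HC_1wR(H).
\]

Let $a\geq1$ be the total weight of the links from $H$ to $e$. Then $g'=|H|+a$ and $\ell(H)\leq a+\ell'$. Also $g'\equiv\ell'\pmod 2$ and $|H|$ is even, so $a+\ell'$ is even and at least $2$. Hence $2+(\ell(H)-2)_+\leq a+\ell'$. By induction, $C_1wR(H)$ satisfies the second bound in \eqref{eq-parts}.

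We take these factors out, and assume from now on that $\|U_e(\omega)\|\leq1$.

\medskip\noindent\textbf{Step 3: integrating one core edge.}
Let $F_e$ be \eqref{eq-Fe} multiplied by the indicator that the core points of $e$ are $\delta$-separated. There are at least two such points. Hold at least one of them fixed, and integrate the other $N\geq0$ over $\mathcal B$. We claim that
\begin{equation}\label{eq-edge}
\int F_e\leq
\begin{cases}
(C_1w)^N&\text{if some integrated vertex $i$ has $e_i=1$},\\
M^2(C_1w)^N&\text{in all cases}.
\end{cases}
\end{equation}

In the first case, apply Lemma~\ref{lem-slab}(c) in the variable $x_i$. This gives $C_1w/m$ times the measure of the slabs containing all the other core points of $e$. Each further integrated point contributes at most $C_1w$, and a fixed point confines $\omega$ to a set of measure $m$.

In general, let $\lambda$ be the measure of the slabs containing all core points of $e$. By Lemma~\ref{lem-slab}(a), on separated configurations $F_e\leq\lambda^2\leq(M^2/m)\lambda$. The integral of $\lambda$ is at most $m(C_1w)^N$. This proves \eqref{eq-edge}.

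\medskip\noindent\textbf{Step 4: ordering the core.}
Take an $st$-numbering of the core from $i_-$ to $i_+$, and fix $x_{i_-}$. Assign every other core vertex to the earliest core edge containing it. That edge precedes the vertex.

Integrate the edges from last to first, each over the vertices assigned to it. These vertices appear in no earlier edge. Every edge has an earlier neighbouring vertex, which is either $i_-$ or is assigned to an earlier edge. Thus \eqref{eq-edge} applies at each stage. Call an edge \emph{costly} if no vertex assigned to it has $e_i=1$. If there are $K_-$ costly edges, the core contributes at most $(C_1w)^{v_0-1}M^{2K_-}$.

For a core vertex $i$, let $a_i^-$ and $a_i^+$ be the total weights of its links to earlier and later core edges. Charge each costly edge to one of its later neighbouring vertices. A vertex $i\neq i_-$ receives at most $a_i^--1$ charges, because its earliest edge is either not costly or linked to it with weight $2$. Therefore
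\[
K_-\leq\sum_ia_i^--(v_0-1).
\]

We may instead fix $x_{i_+}$ and reverse the numbering, since $R(G)$ does not depend on which point is fixed. The number $K_+$ of costly edges then satisfies $K_+\leq\sum_ia_i^+-(v_0-1)$. Adding the two inequalities,
\[
2\min\{K_-,K_+\}\leq g^{\rm core}-2(v_0-1).
\]
The better of the two directions gives the first bound in \eqref{eq-parts}.
\end{proof}

\end{document}
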